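\documentclass[a4paper]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Zig}{\mathrm{Zig}}
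\newcommand{\Hamm}{\mathbf{Hamm}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\N}{N}

\begin{document}
\title{Hammock localization before realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa and Cnossen identified the Segalification of the relative Rezk nerve with a Segal anima of zig-zags.
We lift their theorem from animae to $\infty$-categories, and we prove it for an arbitrary simplicial or dendroidal $\infty$-category in place of a relative $\infty$-category.
In this generality, hammocks freely adjoin companions and conjoints; in particular, they give an explicit free equipment on any double $\infty$-category.
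We deduce hammock formulas for localizations of $\infty$-operads and of $\infty$-categories enriched in any presentably monoidal $\infty$-category.
We also show that Dwyer--Kan's simplicial category, read in the Joyal model structure, freely adjoins right adjoints to the weak equivalences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The hammocks of Dwyer and Kan \cite{DK80} describe the mapping animae of a localization in terms of zig-zags.
Arakawa and Cnossen \cite{AC26} recently extended this description to relative $\infty$-categories and explained where the zig-zags come from.
A relative $\infty$-category $(\cC,\cW)$ determines a simplicial $\infty$-category
\[
X(\cC,\cW)_n=\Fun([n],\cC)\times_{\cC^{n+1}}\cW^{n+1},
\]
whose levelwise realization is the relative Rezk nerve.
They consider the simplicial anima
\[
(\cat Z_{\cC,\cW})_n=\colim_{Z_1,\dots,Z_n}\abs{\Zig_{Z_1\cdots Z_n}(\cC,\cW)},
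\]
where the $Z_i$ run over zig-zag shapes and $\Zig_Z(\cC,\cW)$ is the $\infty$-category of zig-zags of shape $Z$.
Their main result \cite[Theorem 1.9]{AC26} has three parts: $\cat Z_{\cC,\cW}$ is Segal, its mapping animae are the colimits of the animae of zig-zags with fixed endpoints, and it is the Segalification of $\abs{X(\cC,\cW)}$.

Their proof uses both the realization inside the colimit and the special form of $X(\cC,\cW)$.
We show that neither is needed.

Let $X$ be any simplicial object of $\Cat_\infty$, or more generally any dendroidal object.
We impose no Segal condition.
Write $\cW=X_0$, call its morphisms \emph{vertical arrows}, and fix a nonempty set of signs $\Sigma\subset\{+,-\}$.
A zig-zag in $X$ is a string, or a tree, built from simplices or dendrices of $X$ and from vertical arrows.
The vertical arrows may point forwards if $+\in\Sigma$ and backwards if $-\in\Sigma$.
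Taking the colimit over all shapes in $\Cat_\infty$ produces a new simplicial or dendroidal $\infty$-category $\cH^\Sigma X$ (Definition \ref{def:H}).

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For every $X$ and every nonempty $\Sigma$:
\begin{enumerate}
\item $\cH^\Sigma X$ is Segal.
\item Its mapping $\infty$-categories are the colimits, over all shapes, of the $\infty$-categories of zig-zags with fixed endpoints.
\item The map $X\to\cH^\Sigma X$ is initial among maps to Segal objects under which every vertical arrow acquires a companion (if $+\in\Sigma$) and a conjoint (if $-\in\Sigma$).
\end{enumerate}
\end{introthm}

Clarke, Scherer, and Zeilberger \cite{CSZ25} list as an open question the explicit construction that freely adds companions and conjoints to a double category.
Theorem \ref{thm:A} answers it for double $\infty$-categories, and the same proof applies to strict double categories (Remark \ref{rem:strict}).

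Realization turns Theorem \ref{thm:A} into the following statement.

\begin{introthm}[Theorem \ref{thm:real}]\label{thm:B}
Suppose that $\Sigma=\{+,-\}$, or that $\Sigma=\{-\}$ and $X$ is a Segal object with all companions.
Then $\abs{\cH^\Sigma X}$ is the Segalification of $\abs X$, and its mapping animae are the colimits of the animae of zig-zags with fixed endpoints.
\end{introthm}

The case $X=X(\cC,\cW)$, $\Sigma=\{-\}$ is the theorem of Arakawa--Cnossen.
We prove Theorem \ref{thm:B} with coefficients, for instance in a monoidal $\infty$-category, and this gives access to enriched localizations.

\begin{introcor}[Theorems \ref{thm:operad}, \ref{thm:enriched}, \ref{thm:adjoint}, and \ref{thm:DK}]\label{cor:C}\leavevmode
\begin{enumerate}
\item For every relative $\infty$-operad $(\cat O,\cW)$, the animae of operations of $\cat O[\cW^{-1}]$ are colimits of animae of tree-shaped zig-zags.
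\item If $\cC$ is enriched in a presentably monoidal $\infty$-category $\cat V$, then
\[
\cC[\cW^{-1}](x,y)\simeq\colim_{Z}\ \colim_{\zeta}\ v_1\otimes\dots\otimes v_k.
\]
Here $\zeta$ runs over the zig-zags of shape $Z$ from $x$ to $y$ whose forward arrows are maps $v_i\to\cC(a_i,b_i)$ out of generators $v_i$ of $\cat V$.
\item If $\cC$ is an $(\infty,2)$-category, then the unrealized hammock colimits are the mapping $\infty$-categories of the $(\infty,2)$-category obtained by freely adjoining right adjoints to $\cW$.
For a relative $1$-category, this $(\infty,2)$-category is presented by Dwyer--Kan's $L^H(\cC,\cW)$, regarded as enriched in the Joyal model structure.
\end{enumerate}
\end{introcor}

One might hope to go further and prescribe arbitrary classes of vertical arrows that are to receive companions and conjoints.
Theorem \ref{thm:A} allows this as long as one of the two classes contains all vertical arrows (Remark \ref{rem:mixed}).
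Without that condition the hammock construction can fail to be Segal, even for a finite strict double category (Example \ref{ex:counter}), and we offer no replacement for it.

The difficulty in parts (1) and (2) of Theorem \ref{thm:A} is that colimits in $\Cat_\infty$ are not stable under pullback.
We attach an extra vertical arrow at each end of a zig-zag.
This turns the relevant pullbacks into pullbacks along fibrations, and it exhibits the original colimit as a retract of the new one.
Part (3) is proved by writing $\cH^\Sigma X$ as a left Kan extension, which reduces it to the fact that a tree is glued from its vertices.

\subsection*{Related work}

Two devices come from \cite[\S\S 1.2, 1.4]{AC26}: the use of an endofunctor that lengthens zig-zags, and the reduction of a universal property to representable presheaves.
Our representables are simpler than the ones used there, so no combinatorial contractibility argument is required.
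The theorem of \cite{AC26} is not used in our proofs.
Mazel-Gee \cite{MG18} forms unrealized hammock colimits in simplicial animae, where colimits are stable under pullback.

Freely adjoining adjoints was studied by Dawson--Par\'e--Pronk \cite{DPP03} for categories and by Riva--Rovelli \cite{RR25} for $\infty$-categories.
The closest work is that of Abell\'an \cite{Abe26}.
He describes the mapping $\infty$-categories of the adjoint completion of an $(\infty,2)$-category as fibers of free bifibrations.
For an $\infty$-category, he unwinds this to a sequential colimit of localizations of $\infty$-categories of alternating zig-zags.
A zig-zag description of the adjoint completion is therefore already known.
What Corollary \ref{cor:C}(3) adds is that Dwyer--Kan's own colimit computes it, with no further localization and with composition given by concatenation.
It is the special case of Theorem \ref{thm:A} in which $X$ is simplicial, is Segal, and already has all companions.

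For a strict double category with only vertical arrows, the free addition of companions and conjoints is treated in \cite[Theorem 2.8]{CSZ25}.
That paper attributes to Williams its description as a pushout of two double categories of arrows, and Proposition \ref{prop:segalification} extends this description.
Loubaton--Ruit \cite[Theorem 3.10]{LR25} characterize the free addition of companions alone by means of a directed \v Cech nerve.
We use their universal property of squares, as well as Loubaton's effectivity theorem \cite{Lou25}.

Tree-shaped hammocks were introduced by Basterra--Bobkova--Ponto--Tillmann--Yeakel \cite{BBPTY18}; we do not carry out a comparison with their point-set model.
Corollary \ref{cor:C}(1) combines Theorem \ref{thm:B} with the main theorem of Arakawa--Carmona--Pratali \cite{ACP26}.
Finally, when $X$ takes values in animae, Theorem \ref{thm:B} is a variant of the necklace formulas of \cite{DS11,BS23,BP21}.

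\subsection*{Organization of the paper}

Section \ref{sec:H} contains the construction of $\cH^\Sigma X$, the proof of Theorem \ref{thm:A}, and the counterexample.
Section \ref{sec:real} proves Theorem \ref{thm:B}.
Section \ref{sec:app} treats operads, enriched categories, and adjoints, and Section \ref{sec:DK} treats Dwyer--Kan's simplicial category.
The appendix proves two formal lemmas and states the results on companions that we quote.

\subsection*{Notation and conventions}

We write $\abs{\cC}$ for the anima obtained by inverting all morphisms of $\cC$, $\cC^\simeq$ for its core, $\N\cC$ for its Rezk nerve, and $\Ar(\cC)=\Fun([1],\cC)$.
Wide subcategories contain all equivalences.
For a functor $\cat K\to\cD$ and $d\in\cD$, we put $\cat K_{d/}=\cat K\times_{\cD}\cD_{d/}$.
A functor is \emph{exponentiable} if pullback along it preserves colimits.
Cartesian and cocartesian fibrations are exponentiable.
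Exponentiable functors are closed under base change and composition, and hence under finite products \cite{AF20}.

\section{\texorpdfstring{The Segal object $\cH^\Sigma X$ of hammocks}{The Segal object of hammocks}}\label{sec:H}

We define $\cH^\Sigma X$ and state the main theorem in Subsection \ref{sub:def}.
Its three parts are prepared in Subsections \ref{sub:fiber}--\ref{sub:segalification} and assembled in Subsection \ref{sub:proof}.
Subsection \ref{sub:partial} discusses proper classes of vertical arrows.

\subsection{Definitions and statement of the main theorem}\label{sub:def}

Let $\Omega$ be the category of trees \cite{HM22}.
A tree $T$ has a set of edges $E(T)$ and a set of vertices $V(T)$.
We write $\eta$ for the tree with one edge and no vertex, and $C_v\subset T$ for the corolla around a vertex $v$.
A morphism $f\colon T\to T'$ sends each subtree $R$ of $T$ to a subtree $f(R)$ of $T'$, whose root and leaves are the images of those of $R$.
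We call $f$ \emph{active} if $f(T)=T'$.

A \emph{dendroidal $\infty$-category} is a functor $X\colon\Omega^\op\to\Cat_\infty$.
We identify $\Delta$ with the full subcategory of linear trees, so that $[0]=\eta$.
Only linear trees map to linear trees, so left Kan extension identifies simplicial $\infty$-categories with the dendroidal ones that are empty on nonlinear trees.
A reader interested only in categories may take all trees to be linear.

For a dendroidal anima $D$, let $X(D)$ be the $\infty$-category defined by $\Map(\cat K,X(D))\simeq\Map(D\times\cat K,X)$.
The functor $X(-)$ sends colimits to limits and the representable $\Omega[T]$ to $X_T$.

\begin{defn}
Given an $\infty$-category $\cW$, a tree $T$, and functors $\cat K_v\to\cW^{E(C_v)}$ for $v\in V(T)$, set
\[
\gl_T(\cat K_v)=\cW^{E(T)}\times_{\prod_v\cW^{E(C_v)}}\prod_v\cat K_v.
\]
A dendroidal $\infty$-category $X$ with $X_\eta=\cW$ is \emph{Segal} if $X_T\to\gl_T(X_{C_v})$ is an equivalence for all $T$.
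A \emph{double $\infty$-category} is a Segal simplicial $\infty$-category.
For a corolla $C$ and $x\in\cW^{E(C)}$, we write $X(x)$ for the fiber of $X_C\to\cW^{E(C)}$ over $x$.
\end{defn}

\begin{defn}
For an $\infty$-category $\cW$, let $\ul\cW$ be the constant simplicial object at $\cW$, so that $\Map(\ul\cW,Y)\simeq\Map(\cW,Y_\eta)$.
We define two double $\infty$-categories under $\ul\cW$ by
\[
(\bS^+\cW)_n=\Fun([n],\cW),\qquad(\bS^-\cW)_n=\Fun([n]^\op,\cW).
\]
\end{defn}

For the rest of this section, fix a dendroidal $\infty$-category $X$ and a nonempty subset $\Sigma\subset\{+,-\}$.
Put
\[
\cW=X_\eta,\qquad S=\{0\}\cup\Sigma,\qquad X^0=X,\qquad X^\pm=\bS^\pm\cW.
\]

\begin{defn}
A \emph{typed tree} is a tree $Z$ with a function $V(Z)\to S$, the \emph{type}.
A morphism of typed trees is a morphism of trees $f$ such that, for each vertex $v$, all vertices of $f(C_v)$ have the same type as $v$.
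This defines a category $\Omega_S$ with a forgetful functor $\lambda\colon\Omega_S\to\Omega$.
For $s\in S$, giving all vertices type $s$ defines a section $i_s$ of $\lambda$.

An \emph{$s$-block} of $Z$ is a maximal subtree all of whose vertices have type $s$; it may be a single edge.
Every edge lies in exactly one $s$-block.
A morphism $i_sT\to Z$ is the same as a morphism from $T$ to an $s$-block, so the dendroidal set $Z^s=\Map_{\Omega_S}(i_s(-),Z)$ is the coproduct of the $\Omega[B]$ over all $s$-blocks $B$.
\end{defn}

\begin{defn}\label{def:H}
For a typed tree $Z$, let $\Zig_Z(X)$ be the fiber product over $\cW^{E(Z)}$ of the $\infty$-categories
\[
X^s(Z^s)\simeq\prod_{\text{$s$-blocks }B}X^s_B\qquad(s\in S).
\]
The maps $E(Z)\times\Omega[\eta]\to Z^s$ are natural in $Z$, so this defines a functor $\Zig_\bullet(X)\colon\Omega_S^\op\to\Cat_\infty$.
We define $\cH^\Sigma X$ to be its left Kan extension along $\lambda^\op$:
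\[
\cH^\Sigma X=\lambda_!\Zig_\bullet(X).
\]
Since $i_s^*\Zig_\bullet(X)\simeq X^s$, the unit of the Kan extension restricts to maps $X^s\to\cH^\Sigma X$ under $\ul\cW$.
\end{defn}

Let $\cA_T$ be the category of pairs $(Z,a)$, where $Z$ is a typed tree and $a\colon T\to\lambda Z$ is active.
Its morphisms are the morphisms of typed trees under $T$.

\begin{lem}\label{lem:formula}
For every tree $T$, there are equivalences
\[
(\cH^\Sigma X)_T\simeq\colim_{Z\in\cA_T^\op}\Zig_Z(X),\qquad\cA_T\simeq\prod_{v\in V(T)}\cA_{C_v}.
\]
In particular, $(\cH^\Sigma X)_\eta\simeq\cW$.
\end{lem}

\begin{proof}
The Kan extension at $T$ is a colimit over $(T\downarrow\lambda)^\op$.
The inclusion $\cA_T\subset(T\downarrow\lambda)$ has a right adjoint, which sends $f\colon T\to\lambda Z$ to the typed subtree $f(T)\subset Z$.
Its opposite is therefore final.
The second equivalence sends $(Z,a)$ to the family of subtrees $Z_v=a(C_v)$, and its inverse substitutes $Z_v$ for the vertex $v$.
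\end{proof}

\begin{defn}
Let $C$ be a corolla and $x\in\cW^{E(C)}$.
For $Z\in\cA_C$, let $\Zig_Z(X)_x$ be the fiber over $x$ of the evaluation $\Zig_Z(X)\to\cW^{E(C)}$ at the leaves and the root.
The \emph{hammock $\infty$-category} is the colimit
\[
\Hamm^\Sigma_X(x)=\colim_{Z\in\cA_C^\op}\Zig_Z(X)_x
\]
in $\Cat_\infty$.
\end{defn}

\begin{example}\label{ex:relative}
If $X$ is simplicial, then $\Zig_Z(X)$ is empty for nonlinear $Z$.
Hence $\cH^\Sigma X$ is simplicial, and all colimits may be restricted to linear trees.
For $\Sigma=\{-\}$, the linear typed trees form the category $\Zig$ of \cite{AC26}, and the linear objects of $\cA_{[1]}$ form its subcategory $\Zig_\partial$ of endpoint-preserving maps.
If moreover $X=X(\cC,\cW)$, then $\Zig_Z(X)\simeq\Zig_Z(\cC,\cW)$, so that $\abs{\cH^-X}\simeq\cat Z_{\cC,\cW}$.
\end{example}

Companions and conjoints are recalled in Subsection \ref{sub:companions}.
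In a Segal dendroidal $\infty$-category, they refer to its restriction to $\Delta$.

\begin{thm}\label{thm:main}
Let $X$ be a dendroidal $\infty$-category, let $\cW=X_\eta$, and let $\Sigma\subset\{+,-\}$ be nonempty.
\begin{enumerate}
\item $\cH^\Sigma X$ is Segal.
\item For every corolla $C$ and every $x\in\cW^{E(C)}$, the canonical functor $\Hamm^\Sigma_X(x)\to(\cH^\Sigma X)(x)$ is an equivalence.
\item $\cH^\Sigma X$ is the Segalification of the coproduct under $\ul\cW$ of $X$ and the $\bS^\epsilon\cW$, $\epsilon\in\Sigma$.
For every Segal $Y$, the restriction
\[
\Map(\cH^\Sigma X,Y)\to\Map(X,Y)
\]
is a monomorphism.
Its image consists of the maps that send each morphism of $\cW$ to a morphism admitting a companion (if $+\in\Sigma$) and a conjoint (if $-\in\Sigma$).
\end{enumerate}
\end{thm}

In the proof we abbreviate $\cH=\cH^\Sigma X$ and $\Zig_Z=\Zig_Z(X)$, and we fix a sign $\epsilon\in\Sigma$.

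\subsection{\texorpdfstring{Fibers of $\cH^\Sigma X$ as hammock $\infty$-categories}{Fibers as hammock categories}}\label{sub:fiber}

We show that the colimit defining $\cH_C$ is stable under base change in each boundary variable (Proposition \ref{prop:basechange}).

\begin{lem}\label{lem:cut}
Let $e$ be an edge of a typed tree $Z$ that is adjacent to a vertex of type $\epsilon$.
Let $Z'$ and $Z''$ be the parts of $Z$ above and below $e$, both including $e$.
Then $\Zig_Z\to\Zig_{Z'}\times_\cW\Zig_{Z''}$ is an equivalence.
\end{lem}

\begin{proof}
We have $\cW^{E(Z)}\simeq\cW^{E(Z')}\times_\cW\cW^{E(Z'')}$, and every block not containing $e$ lies in exactly one of $Z'$ and $Z''$.
So it is enough to check, for each $s\in S$ and the $s$-block $B$ containing $e$, that
\[
X^s_B\to X^s_{B\cap Z'}\times_\cW X^s_{B\cap Z''}
\]
is an equivalence.
For $s\in\Sigma$ this holds because $X^s$ is Segal.
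For $s=0$ it holds because one of $B\cap Z'$ and $B\cap Z''$ is the single edge $e$.
\end{proof}

\begin{construction}\label{con:pad}
Let $C$ be a corolla and $Z\in\cA_C$.
Let $\widehat Z\in\cA_C$ be obtained by attaching a unary vertex of type $\epsilon$ above each leaf and below the root of $Z$.
This is an endofunctor of $\cA_C$.
Collapsing the new vertices gives a natural morphism $\widehat Z\to Z$, and hence a natural transformation $\id\to\widehat{(-)}$ of endofunctors of $\cA_C^\op$.
\end{construction}

\begin{prop}\label{prop:basechange}
Let $C$ be a corolla with set of edges $E$.
Let $\cat M_e\to\cW$ be arbitrary functors for $e\in E$, and put $\cat M=\prod_e\cat M_e$.
Then the functor
\[
\colim_{Z\in\cA_C^\op}\bigl(\Zig_Z\times_{\cW^E}\cat M\bigr)\to\cH_C\times_{\cW^E}\cat M
\]
is an equivalence.
\end{prop}

\begin{proof}
Write $\Phi=-\times_{\cW^E}\cat M\colon(\Cat_\infty)_{/\cW^E}\to\Cat_\infty$.
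We must show that $\Phi$ preserves the colimit of $Z\mapsto\Zig_Z$.
By Lemma \ref{lem:retract}(2), it is enough to show that it preserves the colimit of $Z\mapsto\Zig_{\widehat Z}$.

Each new vertex of $\widehat Z$ has an inner edge, which belongs to $Z$, and an outer edge.
Repeated use of Lemma \ref{lem:cut} shows that restriction to subtrees gives an equivalence
\[
\Zig_{\widehat Z}\simeq Q(\Zig_Z),\qquad\text{where}\quad Q(\cat K)=\cat K\times_{\cW^E}\Ar(\cW)^E,
\]
naturally in $Z$.
The pullback is formed along the inner endpoints of the arrows, and $Q(\cat K)$ lies over $\cW^E$ through the outer endpoints.
Now
\[
\Phi Q(\cat K)\simeq\cat K\times_{\cW^E}\prod_{e\in E}\bigl(\Ar(\cW)\times_\cW\cat M_e\bigr).
\]
Each factor $\Ar(\cW)\times_\cW\cat M_e$ is formed using one endpoint and maps to $\cW$ by the other.
It is thus the free cartesian or the free cocartesian fibration on $\cat M_e\to\cW$.
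The product of these fibrations is exponentiable, so $\Phi Q$ preserves all colimits.
Taking $\cat M_e=\cW$ shows that $Q$ does too.
Hence $\Phi$ preserves the colimit of $Z\mapsto Q(\Zig_Z)$.
\end{proof}

\subsection{\texorpdfstring{$\cH^\Sigma X$ is Segal}{The Segal condition}}\label{sub:segal}

\begin{prop}\label{prop:segal}
The dendroidal $\infty$-category $\cH^\Sigma X$ is Segal.
\end{prop}

\begin{proof}
Let $T$ be a tree with at least one vertex.
Under Lemma \ref{lem:formula}, the Segal map at $T$ is the composite
\[
\colim_{Z\in\cA_T^\op}\Zig_Z
\xrightarrow{\ \rho\ }\colim_{(Z_v)\in\prod_v\cA_{C_v}^\op}\gl_T(\Zig_{Z_v})
\xrightarrow{\ \kappa\ }\gl_T(\cH_{C_v}),
\]
where $\rho$ is induced by restriction to the subtrees $Z_v\subset Z$.

Apply Construction \ref{con:pad} in every factor of $\cA_T$.
In the tree assembled from the $\widehat Z_v$, each edge along which two pieces meet is adjacent to a vertex of type $\epsilon$.
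By Lemma \ref{lem:cut}, the natural transformation defining $\rho$ is an equivalence on such trees.
Lemma \ref{lem:retract}(1) shows that $\rho$ is an equivalence.

For $\kappa$, fix a vertex $v$ and fix arbitrary $\cat K_{v'}\to\cW^{E(C_{v'})}$ for all $v'\neq v$.
Removing $v$ from $T$ leaves disjoint trees $T_e$, one containing each edge $e\in E(C_v)$.
Put $\cat M_e=\gl_{T_e}(\cat K_{v'})$, regarded over $\cW$ by evaluation at $e$.
As a functor of $\cat K_v$, we then have
\[
\gl_T(\cat K_\bullet)\simeq\cat K_v\times_{\cW^{E(C_v)}}\prod_e\cat M_e.
\]
By Proposition \ref{prop:basechange}, this functor preserves the colimit of $Z_v\mapsto\Zig_{Z_v}$.
Taking the colimits one vertex at a time shows that $\kappa$ is an equivalence.
\end{proof}

\subsection{\texorpdfstring{$\cH^\Sigma X$ as a Segalification}{The hammock construction as a Segalification}}\label{sub:segalification}

The next result holds for every functor $P\colon\Omega_S^\op\to\Cat_\infty$.
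Let $F(P)$ be the coproduct of the $i_s^*P$, $s\in S$, under $\ul{P(\eta)}$.
The unit $P\to\lambda^*\lambda_!P$ restricts to maps $i_s^*P\to\lambda_!P$ that agree at $\eta$.
These assemble to a map $F(P)\to\lambda_!P$, natural in $P$.

\begin{prop}\label{prop:segalification}
For every $P$ and every Segal dendroidal $\infty$-category $Y$, the map $\Map(\lambda_!P,Y)\to\Map(F(P),Y)$ is an equivalence.
\end{prop}

\begin{proof}
Both sides send colimits in $P$ to limits.
The functors $h_Z\times\cat K$, with $h_Z$ representable and $\cat K\in\Cat_\infty$, generate $\Fun(\Omega_S^\op,\Cat_\infty)$ under colimits.
So we may assume that $P=h_Z\times\cat K$.
Then
\[
\lambda_!P\simeq\Omega[\lambda Z]\times\cat K,\qquad i_s^*P\simeq Z^s\times\cat K,\qquad P(\eta)\simeq E(Z)\times\cat K.
\]
The map in question is therefore obtained by applying $\Map(\cat K,-)$ to the restriction functor from $Y_{\lambda Z}$ to the fiber product over $Y_\eta^{E(Z)}$ of the $\infty$-categories
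\[
Y(Z^s)\simeq\prod_{\text{$s$-blocks }B}Y_B\simeq\prod_{\text{$s$-blocks }B}\gl_B(Y_{C_v})\qquad(s\in S).
\]
Each vertex of $Z$ lies in exactly one block, so this fiber product is $\gl_{\lambda Z}(Y_{C_v})$.
The restriction functor is thus the Segal map of $Y$, which is an equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Part (1) is Proposition \ref{prop:segal}.
Part (2) is Proposition \ref{prop:basechange} with $\cat M_e=\{x_e\}$.
The first assertion of (3) follows from (1) and Proposition \ref{prop:segalification} with $P=\Zig_\bullet(X)$.
It identifies $\Map(\cH^\Sigma X,Y)$ with the fiber product over $\Map(\cW,Y_\eta)$ of $\Map(X,Y)$ and the $\Map(\bS^\epsilon\cW,Y)$, $\epsilon\in\Sigma$.
The rest of (3) now follows from Theorem \ref{thm:LR}.\qed

\begin{rem}\label{rem:strict}
Grothendieck fibrations and opfibrations are exponentiable in the $1$-category of small categories.
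So Propositions \ref{prop:basechange}, \ref{prop:segal}, and \ref{prop:segalification} hold there with the same proofs, all limits and colimits being strict.
For a strict double category $X$ and $\Sigma=\{+,-\}$, the strict hammock construction is thus the coproduct of $X$, $\bS^+\cW$, and $\bS^-\cW$ under $\ul\cW$ in strict double categories.
In other words, it freely adjoins to $X$ a strictly functorial choice of companions and of conjoints.
\end{rem}

\subsection{Proper classes of vertical arrows}\label{sub:partial}

\begin{rem}\label{rem:mixed}
Let $\cat U\subset\cW$ be a subcategory.
Theorem \ref{thm:main} has no Segal hypothesis, so it applies to the levelwise pushout $X'=X\amalg_{\ul{\cat U}}\bS^-\cat U$.
By Theorem \ref{thm:LR}, $\cH^+X'$ is obtained from $X$ by freely adjoining companions for all of $\cW$ and conjoints for $\cat U$.
The signs can be exchanged.
\end{rem}

Suppose that we only want companions for a wide subcategory $\cat U\subset\cW$, and no conjoints.
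The natural modification of Definition \ref{def:H} takes $S=\{0,+\}$ and lets $X^+_n\subset\Fun([n],\cW)$ be the full subcategory of strings in $\cat U$.
Write $\cH'$ for the resulting Kan extension.

\begin{example}\label{ex:counter}
We give a finite strict double category $X$ for which $\cH'$ is not Segal.
Its horizontal and vertical categories are freely generated by the labeled arrows below, with the left side of $\beta$ being the composite $v_2v_1$.
Apart from horizontal and vertical identities, its only squares are $\alpha_1$, $\alpha_2$, and $\beta$.
\[
\begin{tikzcd}
a\ar[rr,"k"]\ar[d,equal]\ar[drr,phantom,"\alpha_1"] && c\ar[d,"v_1"]\ar[rr,"r"]\ar[ddrr,phantom,"\beta"] && d\ar[dd,equal]\\
a\ar[r,"f"'] & b\ar[r,"g"]\ar[d,"u"']\ar[dr,phantom,"\alpha_2"] & m\ar[d,"v_2"] && \\
& b'\ar[r,"h"'] & c'\ar[rr,"r'"'] && d
\end{tikzcd}
\]
These three squares can only be composed with their own units, so this defines a double category.
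Let $\cat U$ be generated by $u$, and write $u_*$ for the corresponding arrow of type $+$.
In $\cH'_1$ we have the composite
\[
k\xrightarrow{\ \alpha_1\ }gf\simeq(f,\id_b,g)\longrightarrow(f,u_*,h),
\]
where the second map is made of the square $\id_b\to u_*$ and $\alpha_2$.
Its right side is $v_2v_1$.
Together with $\beta$, it gives a morphism of $\cH'_1\times_\cW\cH'_1$ with source $(k,r)$ whose middle component is $v_2v_1$.

We claim that $\cH'_2$ has no such morphism.
For $Z\in\cA_{[2]}$, let $D_Z$ be the set of zig-zags whose first part consists of $k$ and identities, and whose second part consists of $r$ and identities.
Consider a morphism out of an element of $D_Z$.
Its components at all copies of $c$ are the same vertical arrow $t$, because the only squares with top $\id_c$ are horizontal identities.
The square with top $k$ forces $t\in\{\id,v_1\}$, and the square with top $r$ forces $t\in\{\id,v_2v_1\}$.
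So the morphism is an identity.
Morphisms into $D_Z$ are also identities, since no nonidentity vertical arrow ends at $a$, $c$, or $d$.
Thus $D_Z$ is a union of components of the category of zig-zags of shape $Z$.

The transition functors preserve and reflect membership in $D_Z$, because $k$, $r$, and the identities have no nontrivial factorizations.
Hence $\colim_ZD_Z$ is a union of components of $\cH'_2$.
It contains $(k,r)$, and evaluation at the middle vertex takes only the value $c$ on it.
This proves the claim, so $\cH'_2\to\cH'_1\times_\cW\cH'_1$ is not an equivalence.
\end{example}

\section{Realization}\label{sec:real}

We now deduce Theorem \ref{thm:B}, in a form that allows coefficients.
Fix a Segal dendroidal $\infty$-category $\bB$ with $\bB_\eta\simeq\ast$.
The two cases we need are the terminal object and the simplicial object $[n]\mapsto\cat G^n$ given by a small monoidal $\infty$-category $\cat G$.
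There is a unique map $\ul\ast\to\bB$, and we always regard $\bS^\pm\cW$ as lying over $\bB$ through $\bS^\pm\cW\to\ul\ast\to\bB$.
By Theorem \ref{thm:main}(3), a map $X\to\bB$ then extends to $\cH^\Sigma X\to\bB$.

\begin{defn}
A \emph{$\bB$-graded anima} is a map $Y\to\bB$ of dendroidal $\infty$-categories that is a right fibration at every tree.
For an arbitrary map $Y\to\bB$, factor each $Y_T\to\bB_T$ into a final functor followed by a right fibration.
This gives a map $Y\to\abs Y_\bB$, which is initial among maps over $\bB$ to $\bB$-graded animae.
The fiber of $(\abs Y_\bB)_T$ over $b\in\bB_T$ is $\abs{(Y_T)_{b/}}$.
For terminal $\bB$, this is the levelwise realization $\abs Y$.
\end{defn}

\begin{thm}\label{thm:real}
Let $X\to\bB$ be a map of dendroidal $\infty$-categories, and let $\cW=X_\eta$.
Suppose that $\Sigma=\{+,-\}$, or that $\Sigma=\{-\}$ and $\ul\cW\to X$ extends to a map $\bS^+\cW\to X$ over $\bB$.
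\begin{enumerate}
\item $\abs{\cH^\Sigma X}_\bB$ is Segal.
\item For every corolla $C$ and $x\in\cW^{E(C)}$, the right fibration $\abs{\cH^\Sigma X}_\bB(x)\to\bB_C$ corresponds to the presheaf
\[
b\longmapsto\colim_{Z\in\cA_C^\op}\abs{(\Zig_Z(X)_x)_{b/}}.
\]
\item The map $\abs X_\bB\to\abs{\cH^\Sigma X}_\bB$ is initial among maps over $\bB$ to Segal $\bB$-graded animae.
\end{enumerate}
\end{thm}

In view of Theorem \ref{thm:LR}, Theorem \ref{thm:B} is the case of terminal $\bB$.
For $X=X(\cC,\cW)$, the inclusion $\cW\subset\cC$ provides the map $\bS^+\cW\to X$, so Example \ref{ex:relative} recovers \cite[Theorem 1.9]{AC26}.

The proof rests on the following lemma, which is where both signs are needed.

\begin{lem}\label{lem:two}
Let $Y\to\bB$ be a map with $Y$ Segal, and let $\cW=Y_\eta$.
Suppose that $\ul\cW\to Y$ extends to maps $\bS^+\cW\to Y$ and $\bS^-\cW\to Y$ over $\bB$.
Let $C$ be a corolla with set of edges $E$, and let $b\in\bB_C$.
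Then $(Y_C)_{b/}\to\cW^E$ is a retract over $\cW^E$ of a cocartesian fibration, and also of a cartesian fibration.
\end{lem}

\begin{proof}
Let $\widehat C$ be obtained by attaching a unary vertex to each edge of $C$.
Let $c\colon\widehat C\to C$ collapse the new vertices, and let $a\colon C\to\widehat C$ be the active map with $ca=\id$.
Use $\bS^+\cW\to Y$ at the root and $\bS^-\cW\to Y$ at the leaves to define
\[
r\colon\cat R=Y_C\times_{\cW^E}\Ar(\cW^E)\longrightarrow Y_C\times_{\cW^E}(Y_{[1]})^E\simeq Y_{\widehat C}\xrightarrow{\ a^*\ }Y_C.
\]
With this choice of signs, the pullback defining $\cat R$ is formed along the source functor.
Identity arrows give a functor $Y_C\to\cat R$ whose composite with $\cat R\to Y_{\widehat C}$ is $c^*$.
This functor is therefore a section of $r$.

Regard $\cat R$ as lying over $\cW^E\times\bB_C$ through $r$, so that $Y_C$ is a retract of $\cat R$ over $\cW^E\times\bB_C$.
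The component $\cat R\to\cW^E$ is the target functor.
To identify the other component, let $p\colon\cat R\to Y_C\to\bB_C$ be induced by the first projection.
The maps $\bS^\pm\cW\to\bB$ factor through $\ul\ast$, so the functor $\cat R\to\bB_{\widehat C}\simeq\bB_C\times(\bB_{[1]})^E$ is $c^*p$.
Hence the component $\cat R\to\bB_C$ is $a^*c^*p\simeq p$.

It follows that $(Y_C)_{b/}$ is a retract over $\cW^E$ of
\[
\cat R_{b/}\simeq(Y_C)_{b/}\times_{\cW^E}\Ar(\cW^E),
\]
which is a free cocartesian fibration.
Exchanging the two signs exchanges source and target, and gives a free cartesian fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Write $\cH=\cH^\Sigma X$.
Under either hypothesis, Lemma \ref{lem:two} applies to $\cH$, by Theorem \ref{thm:main}(1).

For (1), the Segal map of $\abs\cH_\bB$ at $T$ is a map of right fibrations over $\bB_T\simeq\prod_v\bB_{C_v}$.
We may therefore check it on the fiber over $b=(b_v)$.
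Since $\cH$ is Segal,
\[
(\cH_T)_{b/}\simeq\cW^{E(T)}\times_{\prod_v\cW^{E(C_v)}}\prod_v(\cH_{C_v})_{b_v/},
\]
and we need realization to preserve this pullback.
By Lemma \ref{lem:two}, the product of the functors $(\cH_{C_v})_{b_v/}\to\cW^{E(C_v)}$ is a retract of a cocartesian fibration and of a cartesian fibration.
So Lemma \ref{lem:B} applies.

For (2), the fiber of $\abs\cH_\bB(x)$ over $b$ is
\[
\abs{(\cH_C)_{b/}}\times_{\abs\cW^{E(C)}}\{x\}\simeq\abs{\cH(x)_{b/}}\simeq\colim_{Z\in\cA_C^\op}\abs{(\Zig_Z(X)_x)_{b/}},
\]
naturally in $b$.
The first equivalence comes from Lemmas \ref{lem:two} and \ref{lem:B}.
The second comes from Theorem \ref{thm:main}(2) and the exponentiability of $(\bB_C)_{b/}\to\bB_C$.

For (3), let $Y$ be a Segal $\bB$-graded anima.
The diagonal $\cW\to(\bS^\pm\cW)_n$ has an adjoint, and it lies over a single object of $\bB_{[n]}$.
Hence $\abs{\ul\cW}_\bB\to\abs{\bS^\pm\cW}_\bB$ is an equivalence, and so is $\Map_{/\bB}(\bS^\pm\cW,Y)\to\Map_{/\bB}(\ul\cW,Y)$.
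Both $Y$ and $\bB$ are Segal, so the first assertion of Theorem \ref{thm:main}(3) gives the middle equivalence in
\[
\Map_{/\bB}(\abs\cH_\bB,Y)\simeq\Map_{/\bB}(\cH,Y)\simeq\Map_{/\bB}(X,Y)\simeq\Map_{/\bB}(\abs X_\bB,Y).\qedhere
\]
\end{proof}

\section{Hammock formulas for operads, enrichments, and adjoints}\label{sec:app}

We apply the preceding results to three choices of $X$, each time with $\Sigma=\{-\}$.

\subsection{\texorpdfstring{$\infty$-Operads}{Infinity-operads}}

Let $\cat O$ be an $\infty$-operad and $\cW$ a wide subcategory of its $\infty$-category of unary operations.
Let $X_T$ be the $\infty$-category of operad maps $T\to\cat O$ and natural transformations with components in $\cW$.
An object of $\Zig_Z(X)$ labels the edges of $Z$ by objects of $\cat O$, the vertices of type $0$ by operations, and the vertices of type $-$, which must be unary, by morphisms of $\cW$ pointing away from the root.

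\begin{thm}\label{thm:operad}
The dendroidal anima $\abs{\cH^-X}$ is the Segalification of the relative dendroidal Rezk nerve $\abs X$.
For all $n\geq0$ and all objects $x_1,\dots,x_n,y$ of $\cat O$,
\[
\cat O[\cW^{-1}](x_1,\dots,x_n;y)\simeq\colim_{Z\in\cA_{C}^\op}\abs{\Zig_Z(X)_{x_1,\dots,x_n,y}},
\]
where $C$ is the corolla with $n$ leaves.
\end{thm}

\begin{proof}
The map $\cW\to\cat O$ induces $\bS^+\cW\to X$, so Theorem \ref{thm:real} applies with terminal $\bB$.
It gives the first assertion, and shows that the displayed colimits are the animae of operations of $\abs{\cH^-X}$.
By \cite[Theorem 1.8]{ACP26}, the complete Segalification of $\abs X$ is the dendroidal Rezk nerve of $\cat O[\cW^{-1}]$.
The completion map of a Segal dendroidal anima is fully faithful \cite[\S 8]{CM13}, which gives the formula.
\end{proof}

\subsection{\texorpdfstring{Enriched $\infty$-categories}{Enriched infinity-categories}}

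Let $\cat V$ be a presentably monoidal $\infty$-category, such as spectra or $(\infty,n)$-categories.
Choose a small dense full monoidal subcategory $\cat G\subset\cat V$, for instance the $\kappa$-compact objects for a suitable $\kappa$, and let $\bB_n=\cat G^n$.
We use the following facts from the theory of Gepner--Haugseng.
\begin{itemize}
\item $\cat V$-enriched $\infty$-categories form a reflective subcategory of the categorical algebras in $\cat V$.
The reflection, called completion, inverts exactly the fully faithful and essentially surjective maps \cite[\S 5.6]{GH15}.
\item The monoidal localization $L\colon\PSh(\cat G)\to\cat V$, with right adjoint $R$, induces an adjunction $L_*\dashv R_*$ on categorical algebras.
These functors apply $L$ and $R$ to mapping objects, and $R_*$ is fully faithful \cite{GH15}.
\item Categorical algebras in $\PSh(\cat G)$ are equivalent to Segal presheaves on the cartesian fibration over $\Delta$ classified by $\bB$; see \cite[\S 4.5]{GH15} and \cite[\S 4]{Hau23}.
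After unstraightening in each degree, these are the Segal $\bB$-graded animae $Y$.
The mapping presheaves of $Y$ are the right fibrations $Y(x,y)\to\cat G$, and its underlying Segal anima is $Y\times_\bB\ul\ast$.
\end{itemize}

Let $\cC$ be a $\cat V$-enriched $\infty$-category with underlying $\infty$-category $U\cC$.
Let $\cW\to U\cC$ be an essentially surjective functor, for example the inclusion of a wide subcategory.
The localization $\cC[\cW^{-1}]$ is the $\cat V$-enriched $\infty$-category with
\[
\Map(\cC[\cW^{-1}],\cD)\simeq\Map(\cC,\cD)\times_{\Map(\cW,U\cD)}\Map(\abs\cW,U\cD).
\]

\begin{construction}\label{con:enriched}
Let $Y$ be the Segal $\bB$-graded anima obtained from $R_*\cC$ by pulling back its anima of objects to $\cW^\simeq$.
The functor $\cW\to U\cC$ gives a map $\N\cW\to Y\times_\bB\ul\ast$ that is the identity in degree $0$.
By Theorem \ref{thm:Lou}, we have $Y\simeq\Sq(\cW^\simeq\to\cC_{\cat G})$ for an $(\infty,2)$-category $\cC_{\cat G}$ with mapping $\infty$-categories $\cat G_{/\cC(x,y)}$.
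By the same theorem, $\N\cW\to Y$ comes from a functor $j\colon\cW\to\cC_{\cat G}$ under $\cW^\simeq$.
Set $X=\Sq(j)$.

The square on the left is a pushout in $\Fun([1],\Cat_{(\infty,2)})$:
\[
\begin{tikzcd}[column sep=small]
(\cW^\simeq\to\cW)\ar[r]\ar[d] & (\cW^\simeq\to\cC_{\cat G})\ar[d] && \N\cW\ar[r]\ar[d] & Y\ar[d]\\
(\cW\to\cW)\ar[r] & (\cW\to\cC_{\cat G}) && \bS^+\cW\ar[r] & X.
\end{tikzcd}
\]
Its image under $\Sq$, shown on the right, is therefore a pushout among double $\infty$-categories with all companions.
Since $\bB$ is such a double $\infty$-category, the maps $Y\to\bB$ and $\bS^+\cW\to\ul\ast\to\bB$ determine a map $X\to\bB$.
\end{construction}

In a zig-zag $\zeta\in\Zig_Z(X)$, the backward arrows are morphisms of $\cW$, and the forward arrows are maps $v_i\to\cC(a_i,b_i)$ with $v_1,\dots,v_k\in\cat G$.
The functor $\Zig_Z(X)\to(\cH^-X)_1\to\cat G$ sends $\zeta$ to $v(\zeta)=v_1\otimes\dots\otimes v_k$.

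\begin{thm}\label{thm:enriched}
For all $x,y\in\cW$, there is an equivalence in $\cat V$
\[
\cC[\cW^{-1}](x,y)\simeq\colim_{Z\in\Zig_\partial^\op}\ \colim_{\zeta\in\Zig_Z(X)_{x,y}}v(\zeta).
\]
\end{thm}

\begin{proof}
Theorem \ref{thm:real} applies to $X\to\bB$.
In particular, $\cat L=\abs{\cH^-X}_\bB$ is a categorical algebra in $\PSh(\cat G)$.
Let $\cD$ be a $\cat V$-enriched $\infty$-category and put $Y'=R_*\cD$.
All vertical arrows of $Y'$ are invertible, so they have companions.
Theorem \ref{thm:real}(3) and the pushout in Construction \ref{con:enriched} give
\begin{align*}
\Map(L_*\cat L,\cD)&\simeq\Map_{/\bB}(X,Y')\\
&\simeq\Map_{/\bB}(Y,Y')\times_{\Map_{/\bB}(\N\cW,Y')}\Map_{/\bB}(\bS^+\cW,Y').
\end{align*}
The first term is $\Map(\cC,\cD)$, because $L_*Y\to\cC$ is fully faithful and essentially surjective.
The other two terms are animae of maps into $Y'\times_\bB\ul\ast\simeq\N(U\cD)$.
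The functor $\cW\to\abs\cW$ induces an equivalence $\abs{\bS^+\cW}\to\bS^+\abs\cW\simeq\N\abs\cW$ under $\N\cW$.
So these terms are $\Map(\cW,U\cD)$ and $\Map(\abs\cW,U\cD)$, with the restriction map between them.
Hence the completion of $L_*\cat L$ is $\cC[\cW^{-1}]$, and $\cC[\cW^{-1}](x,y)\simeq L(\cat L(x,y))$.

For any functor $\cat K\to\cat G$, the presheaf $b\mapsto\abs{\cat K_{b/}}$ is the colimit of $\cat K\to\cat G\to\PSh(\cat G)$.
Theorem \ref{thm:real}(2) thus identifies $\cat L(x,y)$ with the double colimit in the statement, formed in $\PSh(\cat G)$.
It remains to apply $L$, which preserves colimits.
\end{proof}

\subsection{Freely adjoined adjoints}

Let $\cC$ be an $(\infty,2)$-category, and let $j\colon\cW\to\cC$ be an essentially surjective functor from an $\infty$-category.
We say that $\cC\to\cC'$ \emph{freely adjoins right adjoints to $\cW$} if, for every $(\infty,2)$-category $\cD$, the map $\Map(\cC',\cD)\to\Map(\cC,\cD)$ is a monomorphism onto the functors that send every $j(w)$ to a left adjoint.

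\begin{thm}\label{thm:adjoint}
Let $X=\Sq(j)$.
Then $\cH^-X\simeq\Sq(\cW\to\cC')$ for a functor $\cC\to\cC'$ that freely adjoins right adjoints to $\cW$.
For $x,y\in\cW$, there is an equivalence of $\infty$-categories
\[
\cC'(x,y)\simeq\colim_{Z\in\Zig_\partial^\op}\Zig_Z(X)_{x,y}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}(1), $\cH^-X$ is a double $\infty$-category.
Its vertical arrows come from $X$, so they have companions.
By Theorem \ref{thm:Lou}, the map $X\to\cH^-X$ comes from a functor $\cC\to\cC'$ under $\cW$, and $\cC'(x,y)\simeq(\cH^-X)(x,y)$.
The formula is then Theorem \ref{thm:main}(2).

Let $i\colon U\cD\to\cD$ be the inclusion of the underlying $\infty$-category of an $(\infty,2)$-category.
Every functor $\cW\to\cD$ factors uniquely through $i$.
Theorem \ref{thm:Lou} therefore identifies $\Map(\cC',\cD)\to\Map(\cC,\cD)$ with $\Map(\cH^-X,\Sq(i))\to\Map(X,\Sq(i))$.
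A conjoint of a vertical arrow $w$ of $\Sq(i)$ is a $1$-morphism $g$ with $2$-morphisms $\id\to gw$ and $wg\to\id$ satisfying the triangle identities.
The universal property now follows from Theorem \ref{thm:main}(3).
\end{proof}

\section{Comparison with Dwyer--Kan's simplicial category}\label{sec:DK}

Let $(\cC,\cW)$ be a relative $1$-category.
The hom-object $L^H(\cC,\cW)(x,y)$ of the hammock localization is the colimit in simplicial sets, over $Z\in\Zig_\partial^\op$, of the nerves of the categories of zig-zags of shape $Z$ with endpoints equal to $x$ and $y$ \cite[Proposition 5.5]{DK80}.
In the Kan--Quillen model structure, it models $\cC[\cW^{-1}](x,y)$.
We determine what it models in the Joyal model structure.

\begin{thm}\label{thm:DK}
Regarded as a category enriched in the Joyal model structure, $L^H(\cC,\cW)$ presents the $(\infty,2)$-category obtained from $\cC$ by freely adjoining right adjoints to $\cW$.
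\end{thm}

\begin{proof}
Let $X=X(\cC,\cW)\simeq\Sq(\cW\to\cC)$, and let $\ell$ be the localization functor from simplicial sets to $\Cat_\infty$.
Let $\mathbb H$ be the left Kan extension along $\lambda^\op$, formed in simplicial sets, of the nerves of the categories $\Zig_Z(\cC,\cW)$.
Concatenation gives a map $\theta\colon\mathbb L\to\mathbb H$, where
\[
\mathbb L_n=\coprod_{x_0,\dots,x_n}\ \prod_{i=1}^nL^H(\cC,\cW)(x_{i-1},x_i).
\]

The colimits defining $\mathbb H_n$ and $L^H(\cC,\cW)(x,y)$ are indexed by Reedy categories with fibrant constants, and the latching maps of the diagrams are monomorphisms \cite[Lemma 4.16 and the proof of Proposition 4.8]{AC26}.
Monomorphisms are Joyal cofibrations, so $\ell$ preserves these colimits.
In particular, $\ell\mathbb H\simeq\cH^-X$.

For $Z\neq[0]$, the functor $\Zig_Z(\cC,\cW)\to\cW\times\cW$ is an isofibration, so its strict fibers are its $\infty$-categorical fibers.
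The shape $[0]$ can be omitted from the colimit.
Indeed, it is initial in $\Zig_\partial^\op$, and its complement is weakly contractible by the natural maps $Z\to Z\vee[1]\leftarrow[1]$, where $\vee$ is concatenation.
So the inclusion of the complement is final.
We obtain $\ell L^H(\cC,\cW)(x,y)\simeq\Hamm^-_X(x,y)$.

Since $\ell$ preserves coproducts and finite products, $\ell\mathbb L\simeq\Sq(\operatorname{ob}\cC\to\cat L)$, where $\cat L$ is the $(\infty,2)$-category presented by $L^H(\cC,\cW)$.
By Theorem \ref{thm:Lou}, $\ell\theta$ gives an essentially surjective functor from $\cat L$ to the $(\infty,2)$-category $\cC'$ of Theorem \ref{thm:adjoint}.
On mapping $\infty$-categories it is the functor $\Hamm^-_X(x,y)\to(\cH^-X)(x,y)$, which is an equivalence by Theorem \ref{thm:main}(2).
\end{proof}

\appendix
\section{Formal lemmas and quoted results}

\subsection{Colimits and retracts}

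\begin{lem}\label{lem:retract}
Let $I$ be a small $\infty$-category with an endofunctor $e$ and a natural transformation $\id\to e$.
Let $\cat E$ and $\cat E'$ be cocomplete, and let $F,G\colon I\to\cat E$ be functors.
\begin{enumerate}
\item If $\rho\colon F\to G$ is a natural transformation such that $\rho e$ is an equivalence, then $\colim F\to\colim G$ is an equivalence.
\item If $\Phi\colon\cat E\to\cat E'$ preserves the colimit of $Fe$, then it preserves the colimit of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The transformation $\id\to e$ and the functor $e$ induce maps
\[
\colim F\to\colim Fe\to\colim F.
\]
Their composite is the identity, by naturality of the colimit cocone.
Both maps are natural in $F$ and compatible with the comparison maps $\colim\Phi F\to\Phi(\colim F)$.
In each of (1) and (2), the map in question is therefore a retract, in the arrow category of the homotopy category, of the corresponding map for $Fe$.
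A retract of an isomorphism is an isomorphism.
\end{proof}

\subsection{A form of Quillen's Theorem B}

\begin{lem}\label{lem:B}
Suppose that $p\colon\cat E\to\cD$ is a retract over $\cD$ of a cocartesian fibration, and also of a cartesian fibration.
Then for every functor $\cat K\to\cD$, the map $\abs{\cat K\times_\cD\cat E}\to\abs{\cat K}\times_{\abs\cD}\abs{\cat E}$ is an equivalence.
\end{lem}

\begin{proof}
For $\sigma\colon[n]\to\cD$, write $\cat E_\sigma=[n]\times_\cD\cat E$.
In a cocartesian fibration over $[n]$, the inclusion of the fiber over $n$ is a right adjoint.
In a cartesian fibration over $[n]$, the inclusion of the fiber over $0$ is a left adjoint.
Passing to retracts, we find that $\abs{\cat E_{\sigma(i)}}\to\abs{\cat E_\sigma}$ is an equivalence for $i=0$ and $i=n$.
For general $i$, let $\tau$ be the restriction of $\sigma$ to $\{i,\dots,n\}$.
Comparison with the fiber over $n$ shows that $\abs{\cat E_\tau}\simeq\abs{\cat E_\sigma}$, and hence $\abs{\cat E_{\sigma(i)}}\simeq\abs{\cat E_\sigma}$.
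Thus $\sigma\mapsto\abs{\cat E_\sigma}$ inverts all morphisms of $\Delta_{/\cD}$.

The Rezk nerve preserves pullbacks, and colimits of simplicial animae are stable under pullback.
So $\N(\cat K\times_\cD\cat E)\simeq\colim_{\sigma\in\Delta_{/\cat K}}\N\cat E_\sigma$.
After realization, the map $\abs{\cat K\times_\cD\cat E}\to\abs{\cat K}$ becomes
\[
\colim_{\sigma\in\Delta_{/\cat K}}\abs{\cat E_\sigma}\to\colim_{\sigma\in\Delta_{/\cat K}}\ast.
\]
By descent for animae, its fiber over an object of $\cat K$ with image $d\in\cD$ is $\abs{\cat E_d}$.
The same holds for $\cat K=\cD$, so the map in the statement is an equivalence on all fibers over $\abs{\cat K}$.
\end{proof}

\subsection{Companions and squares}\label{sub:companions}

Let $Y$ be a double $\infty$-category, and write $1_{(-)}\colon Y_0\to Y_1$ for the degeneracy.
A \emph{companion} of a morphism $w\colon x\to y$ of $Y_0$ is an object $w_*\in Y(x,y)$ together with morphisms $1_x\to w_*\to1_y$ of $Y_1$ lying over $(\id_x,w)$ and $(w,\id_y)$.
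Their composite in $Y_1$ is required to be equivalent to $1_w$, and their horizontal composite to $\id_{w_*}$, relative to the boundaries.
A \emph{conjoint} of $w$ is a companion in the double $\infty$-category obtained by reversing the simplicial direction.
These notions go back to \cite{GP04}.
Maps of double $\infty$-categories preserve companions and conjoints, and equivalences have both.

\begin{thm}[{Loubaton--Ruit \cite[Theorem A]{LR25}}]\label{thm:LR}
For an $\infty$-category $\cW$ and a double $\infty$-category $Y$, the map $\Map(\bS^+\cW,Y)\to\Map(\cW,Y_0)$ is a monomorphism.
Its image consists of the functors sending each morphism to one that admits a companion.
\end{thm}

Reversing the simplicial direction gives the same statement for $\bS^-\cW$ and conjoints.

A functor $j\colon\cW\to\cC$ from an $\infty$-category to an $(\infty,2)$-category has a double $\infty$-category of lax squares $\Sq(j)$, also called its directed \v Cech nerve \cite{Lou25,LR25}.
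It satisfies $\Sq(j)_0\simeq\cW$ and $\Sq(j)(x,y)\simeq\cC(jx,jy)$, and its horizontal composition is that of $\cC$.
A square with top $f$, bottom $g$, left side $u$, and right side $v$ is a $2$-morphism $j(v)f\to gj(u)$.
If $\cC$ is an $\infty$-category, then $\Sq(j)_n\simeq\Fun([n],\cC)\times_{\cC^{n+1}}\cW^{n+1}$.

\begin{thm}[{Loubaton \cite{Lou25}, the case $n=m=1$ of the main theorem}]\label{thm:Lou}
Consider the full subcategory of $\Fun([1],\Cat_{(\infty,2)})$ spanned by the essentially surjective functors whose source is an $\infty$-category.
The functor $\Sq$ is an equivalence from it to the full subcategory of double $\infty$-categories in which every vertical arrow admits a companion.
\end{thm}

\end{document}
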